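\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Levi}{\operatorname{Levi}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\rk}{\operatorname{rk}}

\title[Griffiths-positive twists of ample bundles]{The Griffiths-positive twists\\ of an ample vector bundle}
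\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to rescaling, which finite patterns of Griffiths positivity occur among the ample twists of a vector bundle on a projective manifold. The only constraint is a pseudoeffectivity condition on subvarieties of dimension at least two. When it is met, it gives a valid case of the Griffiths conjecture; otherwise there are counterexamples. In particular, Griffiths positivity is not convex in the twist, and it cannot be tested on proper subvarieties. The proof combines the gluing of metrics along subvarieties with a family of bundles that has several different limits.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Let $X$ be a connected complex projective manifold and $E\to X$ a holomorphic vector bundle. We call $E$ \emph{Griffiths positive} if it carries a smooth Hermitian metric $h$ whose Chern curvature satisfies
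\[
 h\bigl(R^h(\xi,\bar\xi)e,e\bigr)>0
\]
for all nonzero $\xi\in T^{1,0}_xX$ and $e\in E_x$, at every point $x$. We call it \emph{Griffiths semipositive} if some smooth metric satisfies the weak inequality. As usual, $E$ is \emph{ample} when $\OO(1)$ is ample on the bundle of lines in $E^*$ \cite{Hartshorne}. A \emph{subvariety} is always closed, reduced and irreducible.

A Griffiths-positive bundle is ample, and Griffiths \cite{Griffiths} asked about the converse. It holds on curves, by Umemura \cite{Umemura} and Campana--Flenner \cite{CF}. It also holds after twisting by $\det E$, by Berndtsson \cite{Berndtsson} and Mourougane--Takayama \cite{MT}. Du--Xie \cite{DX} recently disproved it with a rank-two bundle on an abelian surface. Further rank-two counterexamples were found by OpenAI \cite{OpenAI} on $\PP^1\times\PP^1$ and by Liu--Wan \cite{LW} on all Hirzebruch surfaces.

Griffiths positivity is therefore a notion of its own, and one would like to know which rules it obeys. For ampleness two rules are basic. The twists that make a given bundle ample form a convex set, and by Kleiman's theorem \cite{Kleiman} the closure of this set is determined by curves. We show that both rules fail for Griffiths positivity, and we find the rule that replaces them.

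\begin{theorem}\label{thm:main}
Let $L_1,\dots,L_k$ be line bundles on a projective manifold $X$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] For every integer $s\ge1$, every ample vector bundle $E$ such that $E\otimes L_1^{-s},\dots,E\otimes L_k^{-s}$ are Griffiths positive is itself Griffiths positive.
\item[(ii)] On every subvariety $Y\subset X$ with $\dim Y\ge2$, at least one of $L_1,\dots,L_k$ is pseudoeffective.
\end{enumerate}
If \textup{(ii)} fails, then for every sufficiently large $s$ there is a counterexample to \textup{(i)} which is not even Griffiths semipositive.
\end{theorem}

The line bundle in (ii) may depend on $Y$, and no condition is imposed on curves. The next theorem says that there is no further rule. Say that a line bundle $M$ \emph{dominates} a set $\Gamma$ of line bundles if, for every subvariety $Y$ with $\dim Y\ge2$, there is $M'\in\Gamma$ such that $M\otimes M'^{-1}$ is pseudoeffective on $Y$.

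\begin{theorem}\label{thm:patterns}
Let $\Gamma\subset\Lambda$ be finite sets of line bundles on $X$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] There are a vector bundle $E$ and an integer $s\ge1$ such that, for $M\in\Lambda$, the bundle $E\otimes M^s$ is always ample, and is Griffiths positive exactly when $M\in\Gamma$.
\item[(ii)] Every member of $\Lambda$ that dominates $\Gamma$ belongs to $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $X$ be a projective manifold of dimension $n\ge2$.
\begin{enumerate}
\item There is an ample vector bundle on $X$ that is not Griffiths semipositive.
\item If $X$ has Picard number at least two, there are a vector bundle $E$ and a line bundle $L$ such that $E\otimes L$, $E\otimes L^{-1}$ and all the powers $E^{\otimes m}$, $m\ge2$, are Griffiths positive, while $E$ is not Griffiths semipositive.
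\item If $X=(\PP^1)^n$ and $A$ is any ample line bundle, there is an ample vector bundle $E$ which is Griffiths positive on a neighbourhood of each proper closed algebraic subset, while $E\otimes A$ is not Griffiths semipositive.
\end{enumerate}
\end{corollary}

Part (1) needs only one line bundle in Theorem~\ref{thm:main}; the other two depend on the interaction of several. Our bundles have large rank, and the theorems do not give an algebraic test for a single bundle. For an analytic test, see \cite{DXjet}.

The implication (ii)$\Rightarrow$(i) of Theorem~\ref{thm:main} is an induction over subvarieties, modelled on the arguments of P\u aun \cite{Paun} and Demailly--P\u aun \cite{DP} for $(1,1)$-classes. Those arguments take maxima of potentials, an operation that does not preserve Hermitian forms. We add Hermitian forms on the dual bundle instead. Ampleness enters only on curves.

For the converse we follow the scheme of Du--Xie \cite{DX}: an obstruction which is open in the analytic topology is made to meet an ample locus which is Zariski open. Our obstruction is a variant of theirs and of its extension to convex norms in \cite{LW}. We prove it by taking limits of plurisubharmonic functions, as is done for a different family in \cite{OpenAI}.

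The new difficulty is to keep $k$ prescribed twists positive while the bundle approaches an obstructed one. We do this with a family $E_t$ that has $k+1$ limits as $t\to0$, according to how its presentation is rescaled. One limit is a direct sum whose dual is obstructed. The $i$th of the others is an iterated extension which becomes positive after twisting by $L_i^{-1}$. The summands are linked through a high symmetric power of the tautological quotient bundle of $\PP^n$. This bundle has many more relations than its rank, yet its negative twists remain obstructed on every subvariety of dimension at least two.

\medskip
\noindent\textbf{Plan of the paper.} Section~\ref{sec:obstruction} proves the obstruction and gives two kinds of bundles to which it applies. Section~\ref{sec:comparison} constructs two positive Steiner bundles. These are combined in Section~\ref{sec:deformation} to produce the counterexamples. Section~\ref{sec:gluing} contains the gluing argument and completes the proofs. Section~\ref{sec:question} poses a question about small rank.

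\section{The seminorm obstruction near a split bundle}\label{sec:obstruction}

\subsection{Curvature and Levi forms}

We put $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $\Theta_h=\frac{i}{2\pi}R^h$, so that $\Theta_{uh}=\Theta_h-dd^c\log u$ for a positive function $u$. Inequalities between $\Theta_h$ and real $(1,1)$-forms are meant in the sense of Griffiths.

For a smooth Hermitian metric $h$ on a bundle $F$, let $G_h(v)=h(v,v)$, a function on the total space. In a holomorphic frame that is normal at $x$, its Levi form at $v\in F_x$ is
\begin{equation}\label{eq:levi}
 \Levi(G_h)(\xi,w)=h(w,w)-h\bigl(R^h(\xi,\bar\xi)v,v\bigr),
\end{equation}
where $\xi$ and $w$ are the base and fibre components of a tangent vector. Hence $h$ is Griffiths negative at $x$ exactly when $\Levi(G_h)$ is positive definite along $F_x\setminus\{0\}$. If $h$ is Griffiths seminegative, then $\log G_h$ is plurisubharmonic, by \eqref{eq:levi} and the Cauchy--Schwarz inequality.

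Duality reverses the sign of the curvature. Quotients, direct sums and tensor products of Griffiths-positive bundles are Griffiths positive, and the same holds for semipositivity \cite[Ch.~VII]{Demailly}. We need three more standard facts. The last one is the pull-back device used for Gieseker's bundles \cite{Gieseker}.

\begin{lemma}\label{lem:standard}
\leavevmode
\begin{enumerate}
\item Griffiths positivity is open, for the analytic topology, in holomorphic families of bundles on $X$.
\item An extension of two Griffiths-positive bundles is Griffiths positive.
\item Let $R$ be a Griffiths-positive bundle on $\PP^n$, and let $M,H$ be line bundles on $X$ with $H$ ample. For all large $e$ and every morphism $f:X\to\PP^n$ with $f^*\OO(1)=H^e$, the bundle $M\otimes f^*R$ is Griffiths positive.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), extend a positive metric smoothly to the family and use the compactness of $X$. For (2), multiply the extension class by $t\in\C$. The bundle is split for $t=0$ and isomorphic to the given one for $t\ne0$, so (1) applies. For (3), choose a metric on $R$ and $\delta>0$ with $\Theta_R\ge\delta\omega_{\mathrm{FS}}$. When $e$ is large, $c_1(M)+\delta e\,c_1(H)$ is a K\"ahler class. By the $\partial\bar\partial$-lemma, $M$ then has a metric with $\Theta_M+\delta f^*\omega_{\mathrm{FS}}>0$.
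\end{proof}

Let $H$ be ample on $X$. A line bundle $L$ is \emph{pseudoeffective on} a subvariety $Y$ if $(L^m\otimes H)|_Y$ is big for every $m\ge1$. Since bigness is invariant under birational pull-back, this is equivalent to the pseudoeffectivity of $\nu^*L$ on a resolution $\nu:\widetilde Y\to Y$. It is a closed condition on the numerical class of $L$; see \cite[\S2.2]{Lazarsfeld}. On a projective manifold, a line bundle is pseudoeffective if and only if it has a singular metric with semipositive curvature current \cite{DemaillySing}. Such a line bundle has nonnegative degree against any product of nef classes.

\subsection{The obstruction and its persistence}

In the rest of this section, $\widetilde Y$ is a connected projective manifold. A \emph{plurisubharmonic seminorm} on a bundle $F\to\widetilde Y$ is a function $p:F\to[0,\infty)$ which is a seminorm on each fibre and whose logarithm is plurisubharmonic or identically $-\infty$. If $F^*$ is Griffiths semipositive, then $F$ has a nonzero plurisubharmonic seminorm.

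\begin{definition}\label{def:obstructed}
A \emph{test} for $F$ consists of a holomorphic submersion $\pi:Z\to\widetilde Y$ from a connected projective manifold, a line bundle $N$ on $Z$ which is not pseudoeffective, and a homomorphism $\sigma:N^{-1}\to\pi^*F$. We call $F$ \emph{obstructed} if there are finitely many tests such that each fibre $F_y$ is spanned by their subspaces $\sigma(N_z^{-1})$, $z\in\pi^{-1}(y)$.
\end{definition}

A direct sum of obstructed bundles is clearly obstructed.

\begin{proposition}\label{prop:persistence}
Let $\mathcal F$ be a holomorphic vector bundle on $\widetilde Y\times\Omega$, where $\Omega$ is a complex manifold, and write $F_\tau$ for its restriction to $\widetilde Y\times\{\tau\}$. If $F_{\tau_0}$ is obstructed, then for all $\tau$ near $\tau_0$ the only plurisubharmonic seminorm on $F_\tau$ is zero.
\end{proposition}

\begin{proof}
Fix a smooth Hermitian norm $|\cdot|$ on $\mathcal F$. Suppose that $\tau_l\to\tau_0$ and that $p_l$ is a nonzero plurisubharmonic seminorm on $F_{\tau_l}$. Being upper semicontinuous, $p_l$ is bounded on the unit sphere bundle. We normalise its supremum there to be $1$, so that $p_l\le|\cdot|$.

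Consider one of the tests $(\pi:Z\to\widetilde Y,N,\sigma)$. Cover $Z$ by finitely many small connected open sets $U_\lambda$ carrying frames $e_\lambda$ of $N^{-1}$, with $e_\lambda=g_{\lambda\mu}e_\mu$. After shrinking $\Omega$, extend $\sigma(e_\lambda)$ to a holomorphic section $\sigma_\lambda(z,\tau)$ of the pull-back of $\mathcal F$ to $U_\lambda\times\Omega$. Set
\[
 w_{l\lambda}(z)=p_l\bigl(\sigma_\lambda(z,\tau_l)\bigr).
\]
The functions $\log w_{l\lambda}$ are plurisubharmonic or identically $-\infty$, and they are locally uniformly bounded above. On overlaps the triangle inequality gives
\begin{equation}\label{eq:overlap}
 \bigl|w_{l\lambda}-|g_{\lambda\mu}|\,w_{l\mu}\bigr|
 \le\bigl|\sigma_\lambda(\cdot,\tau_l)-g_{\lambda\mu}\sigma_\mu(\cdot,\tau_l)\bigr|\longrightarrow0.
\end{equation}
We apply the compactness theorem for subharmonic functions \cite[Theorem~4.1.9]{Hormander} and pass to a subsequence. On each $U_\lambda$, the sequence $\log w_{l\lambda}$ then either tends to $-\infty$ locally uniformly, or converges almost everywhere to a plurisubharmonic function $\varphi_\lambda\not\equiv-\infty$. By \eqref{eq:overlap} and the connectedness of $Z$, the same alternative holds for every $\lambda$.

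In the second case $\varphi_\lambda=\varphi_\mu+\log|g_{\lambda\mu}|$. Then $\|e_\lambda\|=e^{\varphi_\lambda}$ defines a singular metric on $N^{-1}$ with seminegative curvature, which is impossible because $N$ is not pseudoeffective. So $w_{l\lambda}\to0$ locally uniformly. We may assume this for all the tests at once.

Choose unit vectors $v_l\in\mathcal F_{(y_l,\tau_l)}$ with $p_l(v_l)\ge\frac12$; we may assume that $y_l\to y$. There are points $z_1,\dots,z_r$ above $y$, in the various tests, at which the corresponding vectors $\sigma(e_\lambda)$ form a basis of $\mathcal F_{(y,\tau_0)}$. As the maps $\pi$ are submersions, there are points $z_{a,l}\to z_a$ above $y_l$. The $r$ vectors $\sigma_\lambda(z_{a,l},\tau_l)$ converge to this basis, so $v_l$ is a linear combination of them with bounded coefficients. The triangle inequality now gives $p_l(v_l)\to0$, a contradiction.
\end{proof}

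\subsection{Two obstructed summands}

For $q\ge1$, the monomials of degree $q$ define an exact sequence of vector bundles on $\PP^n$,
\begin{equation}\label{eq:K}
 0\longrightarrow\OO(-q)\longrightarrow\OO^{\oplus\kappa}\longrightarrow K_q\longrightarrow0,
 \qquad\kappa=\binom{n+q}{n}.
\end{equation}
The relation in this presentation can be made as negative as we wish, whereas the hypothesis of the next lemma does not involve $q$.

\begin{lemma}\label{lem:K}
Let $g:\widetilde Y\to\PP^n$ be a morphism, and let $L$ be a line bundle on $\widetilde Y$ such that $L\otimes g^*\OO(1)$ is not pseudoeffective. Then $(L\otimes g^*K_q)^*$ is obstructed.
\end{lemma}

\begin{proof}
The bundle $K_q^*$ is the kernel of the map $\OO^{\oplus\kappa}\to\OO(q)$ which sends the basis vector $e_\mu$ to the monomial $\mu$. For monomials $\mu$ of degree $q-1$, the expressions
\[
 x_ae_{x_b\mu}-x_be_{x_a\mu}
\]
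are sections of $K_q^*(1)$. At a point where $x_a\ne0$, every basis vector is congruent to a multiple of $e_{x_a^q}$ modulo their values. These values therefore span a subspace of codimension at most one, so they generate $K_q^*(1)$. Thus $(L\otimes g^*K_q)^*$ is a quotient of a sum of copies of $(L\otimes g^*\OO(1))^{-1}$. This gives the required tests, with $Z=\widetilde Y$.
\end{proof}

Let $Q=\OO^{\oplus(n+1)}/\OO(-1)$ be the tautological quotient bundle of $\PP^n$.

\begin{lemma}\label{lem:P}
Suppose that $m=\dim\widetilde Y\ge2$. Let $H$ be a nef and big line bundle on $\widetilde Y$, and let $f:\widetilde Y\to\PP^n$ be a morphism with $f^*\OO(1)=H^e$, $e\ge1$. Then $(H^{-d}\otimes f^*S^jQ)^*$ is obstructed for all $d,j\ge1$.
\end{lemma}

\begin{proof}
The fibre $Q_x^*$ consists of the linear forms $\lambda$ that vanish at $x$. Let
\[
 Z=\{(y,[\lambda])\in\widetilde Y\times\check\PP^n:\lambda(f(y))=0\}.
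\]
This is a $\PP^{n-1}$-bundle over $\widetilde Y$. It is also a divisor of class $eH+\ell$ in the product, where $\ell$ is the hyperplane class of $\check\PP^n$. Let $N$ be the restriction of $H^{-d}\boxtimes\OO(j)$ to $Z$. The powers $\lambda^j$ define a map from $N^{-1}$ to the pull-back of $(H^{-d}\otimes f^*S^jQ)^*$. By polarisation, these powers span $(S^jQ_x)^*$.

Finally, $\ell$ and $H$ are nef, and
\[
 N\cdot\ell^n\cdot H^{m-2}
 =(j\ell-dH)(eH+\ell)\,\ell^nH^{m-2}=-de\,(H^m)<0.
\]
So $N$ is not pseudoeffective.
\end{proof}

\section{Two positive comparison bundles}\label{sec:comparison}

A Steiner bundle on $\PP^n$ is the cokernel of a fibrewise injective matrix of linear forms. Du--Xie use the following criterion for a particular bundle of rank two in \cite{DX,DXjet}.

\begin{lemma}\label{lem:steiner}
Let $U$ be a vector space and $B:\OO(-1)^{\oplus\beta}\to U\otimes\OO$ a fibrewise injective map on $\PP^n$. Suppose that there is no nonzero $v\in U^*$ for which $v\circ B$ vanishes identically on a line. Then $\coker B$ is Griffiths positive.
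\end{lemma}

\begin{proof}
The total space of the dual bundle is $\{([x],v):v\circ B(x)=0\}$. Consider its projection to $U^*$ at a point with $v\ne0$. A tangent vector in the kernel of the differential has $\dot v=0$, and hence $v\circ B(\dot x)=0$. By hypothesis $\dot x\in\C x$, so the tangent vector is zero. The projection is therefore an immersion away from the zero section, and the pull-back of a Euclidean squared norm on $U^*$ is strictly plurisubharmonic there. Now apply \eqref{eq:levi}.
\end{proof}

Let $n\ge2$ and $j\ge1$, and put $V=S^j\C^{n+1}$. Multiplication by the tautological line gives the presentation
\begin{equation}\label{eq:T}
 0\longrightarrow\OO(-1)^{\oplus\beta}\xrightarrow{\ T\ }V\otimes\OO\longrightarrow S^jQ\longrightarrow0,
\end{equation}
in which
\begin{equation}\label{eq:ranks}
 \rho=\rk S^jQ=\binom{n+j-1}{j}\ge n,\qquad
 \beta=\binom{n+j-1}{n}=\frac jn\,\rho,\qquad \dim V=\beta+\rho.
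\end{equation}
What matters is that $\beta/\rho$ can be made arbitrarily large.

\begin{proposition}\label{prop:comparison}
Let $c$ be an integer with $2n\le c\le\beta-\rho-2n$.
\begin{enumerate}
\item There are a subspace $V_0\subset V$ of dimension $\rho+n$ and a map $\Psi:\OO(-1)^{\oplus\beta}\to\OO^{\oplus c}$ such that
\[
 R=\coker\Bigl((\overline T,\Psi):\OO(-1)^{\oplus\beta}\to\bigl((V/V_0)\oplus\C^c\bigr)\otimes\OO\Bigr)
\]
is a Griffiths-positive vector bundle. Here $\overline T$ is the map induced by $T$.
\item There is a map $(T',\Psi'):\OO(-1)^{\oplus\beta}\to(V\oplus\C^c)\otimes\OO$, with $T'$ fibrewise injective, whose cokernel $S$ is Griffiths positive.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U$ be either $(V/V_0)\oplus\C^c$ or $V\oplus\C^c$. The pairs formed by a line in $\PP^n$ and a point $[v]\in\PP(U^*)$ make up a variety of dimension at most
\begin{equation}\label{eq:count}
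 (2n-2)+(\beta+\rho+c-1)<2\beta.
\end{equation}

We begin with (2). For a fixed pair, the vanishing of $v\circ(T',\Psi')$ on the line imposes $2\beta$ independent linear conditions on $(T',\Psi')$. By \eqref{eq:count}, a general map satisfies these conditions for no pair. A general $T'$ is fibrewise injective, because $T$ is. Lemma~\ref{lem:steiner} applies.

For (1), recall that a globally generated bundle of rank $\rho$ on an $n$-fold is generated by $\rho+n$ general members of a generating space of sections. So we can choose $V_0$ generating $S^jQ$. Then $\overline T$ is surjective at every point, with kernel of dimension $n$. At a given point, the maps $\Psi$ that are not injective on this kernel have codimension $c-n+1>n$. Hence $(\overline T,\Psi)$ is fibrewise injective for general $\Psi$.

Write a nonzero $v\in U^*$ as $(v',v'')$. If $v''=0$, then $v'\circ\overline T$ vanishes nowhere, since $\overline T$ is surjective. If $v''\ne0$, the vanishing of $v'\circ\overline T+v''\circ\Psi$ on a given line imposes $2\beta$ independent affine conditions on $\Psi$. We conclude by \eqref{eq:count} and Lemma~\ref{lem:steiner}.
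\end{proof}

\section{Deformations and the ample locus}\label{sec:deformation}

This section proves the following statement, which contains all our counterexamples.

\begin{theorem}\label{thm:construction}
Let $H$ be a very ample line bundle on $X$, and let $Y\subset X$ be a subvariety with $\dim Y\ge2$ and resolution $\nu:\widetilde Y\to Y$. Let $L_1,\dots,L_k$ be line bundles such that no $L_i\otimes H^2$ is pseudoeffective on $Y$. Given any finite set $\Lambda$ of line bundles, there is a vector bundle $E$ on $X$ such that
\begin{enumerate}
\item[(a)] $E\otimes L_i^{-1}$ is Griffiths positive for every $i$;
\item[(b)] $E\otimes M$ is ample for every $M\in\Lambda$;
\item[(c)] $\nu^*E^*$ has no nonzero plurisubharmonic seminorm. In particular, $E$ is not Griffiths semipositive.
\end{enumerate}
\end{theorem}

We may assume $k\ge1$, by adding $H^{-3}$ to the list if necessary. Put $n=\dim X$.

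\subsection{The split bundle}

We choose the parameters in the following order. First take $d\ge1$ such that all $L_i\otimes H^{d+1}$ are globally generated, and put $D=H^{-d}$. Then take $q\ge1$ such that all $L_i^{-1}\otimes H^{q-d-1}$ are globally generated. Since $n+1$ sections suffice to generate each of these line bundles, there are surjections
\begin{equation}\label{eq:surjections}
 D^{\oplus(n+1)}\longrightarrow L_i\otimes H,\qquad
 (L_i\otimes H^{1-q})^{\oplus(n+1)}\longrightarrow D.
\end{equation}
With $\kappa$ as in \eqref{eq:K}, set
\[
 j=n\bigl(2k\kappa(n+1)^2+3\bigr).
\]
This determines $V$, $\rho$ and $\beta$ as in \eqref{eq:ranks}. Put
\[
 b=(n+1)(\rho+n),\qquad c=(n+1)k\kappa b.
\]
Since $\rho\ge n$, we have
\[
 2n\le c\le2k\kappa(n+1)^2\rho=\beta-3\rho\le\beta-\rho-2n.
\]
Proposition~\ref{prop:comparison} therefore provides $V_0,\Psi,R$ and $T',\Psi',S$.

Let $g:X\to\PP^n$ be given by $n+1$ sections that generate $H$, and let $f:X\to\PP^n$ be given by their $e$th powers. By Lemma~\ref{lem:standard}(3), we can take $e$ so large that
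\begin{equation}\label{eq:large}
 L_i^{-1}\otimes D\otimes f^*R\quad\text{and}\quad M\otimes D\otimes f^*S
 \quad\text{are Griffiths positive}
\end{equation}
for all $i$ and all $M\in\Lambda$.

Define
\begin{align*}
 \cA_0&=D\otimes f^*\OO(-1)^{\oplus\beta},& \cB_0&=D\otimes V,\\
 \cA_i&=(L_i\otimes H^{1-q})^{\oplus b},& \cB_i&=(L_i\otimes H)^{\oplus\kappa b}\qquad(1\le i\le k),
\end{align*}
and put $\cA=\bigoplus_{i=0}^k\cA_i$ and $\cB=\bigoplus_{i=0}^k\cB_i$. The pull-back of \eqref{eq:T} by $f$ gives a map $\iota_0:\cA_0\to\cB_0$. For $i\ge1$, the pull-back by $g$ of $b$ copies of \eqref{eq:K} gives $\iota_i:\cA_i\to\cB_i$. Let $\iota:\cA\to\cB$ be the direct sum of these maps.

Let $\mathcal H\subset\Hom(\cA,\cB)$ be the Zariski-open set of fibrewise injective maps. The bundles $E_\Phi=\coker\Phi$ form an algebraic family over $\mathcal H$. This set contains $\iota$, and
\[
 E_\iota=(D\otimes f^*S^jQ)\oplus\bigoplus_{i=1}^k(L_i\otimes H\otimes g^*K_q)^{\oplus b}.
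\]
By Lemmas~\ref{lem:K} and~\ref{lem:P}, the bundle $\nu^*E_\iota^*$ is obstructed. Proposition~\ref{prop:persistence} gives the following.

\begin{corollary}\label{cor:open}
There is an analytically open neighbourhood $\mathcal U$ of $\iota$ in $\mathcal H$ such that $E_\Phi$ has property \textup{(c)} for every $\Phi\in\mathcal U$.
\end{corollary}

\subsection{A family with several limits}

Taking direct sums of the maps \eqref{eq:surjections}, we obtain surjections
\[
 \phi_i:\cA_i\longrightarrow D\otimes V_0\subset\cB_0,\qquad
 (\varepsilon_1,\dots,\varepsilon_k):D^{\oplus c}\longrightarrow\bigoplus_{i=1}^k\cB_i.
\]
Put $\psi_i=\varepsilon_i\circ f^*\Psi:\cA_0\to\cB_i$. We regard $\phi_i$ and $\psi_i$ as maps $\cA\to\cB$ and set
\[
 \Phi_t=\iota+t\sum_{i=1}^k(\phi_i+\psi_i),\qquad t\in\C.
\]

\begin{proposition}\label{prop:limits}
For all sufficiently small $t\ne0$, the bundles $E_{\Phi_t}\otimes L_i^{-1}$, $1\le i\le k$, are Griffiths positive.
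\end{proposition}

\begin{proof}
Fix $i$, and let $l$ run over $\{1,\dots,k\}\setminus\{i\}$. For $t\ne0$, let $\Delta_t$ act on $\cA$ and on $\cB$ as multiplication by $t$ on the summand of index $i$, by $1$ on the summand of index $0$, and by $t^{-1}$ on the others. Then
\[
 \Delta_t\Phi_t\Delta_t^{-1}=\Phi^{(i)}+t^2\Bigl(\psi_i+\sum_l\phi_l\Bigr),
 \qquad \Phi^{(i)}=\iota+\phi_i+\sum_l\psi_l.
\]
If the indices are ordered with $i$ first and $0$ second, then $\Phi^{(i)}$ is block triangular with diagonal $\iota$. Hence $\Phi^{(i)}\in\mathcal H$. Conjugation does not change the isomorphism class of the cokernel. By Lemma~\ref{lem:standard}(1), it therefore suffices to prove that $E_{\Phi^{(i)}}\otimes L_i^{-1}$ is Griffiths positive.

Let $E'$ be the cokernel of the fibrewise injective map
\[
 \begin{pmatrix}\iota_i&0\\ \phi_i&\iota_0\\ 0&f^*\Psi\end{pmatrix}:
 \cA_i\oplus\cA_0\longrightarrow\cB_i\oplus\cB_0\oplus D^{\oplus c}.
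\]
Map the target onto $\cB$ by the identity on $\cB_i\oplus\cB_0$ and by $(\varepsilon_l)_l$ on $D^{\oplus c}$. The composite with the displayed matrix is the restriction of $\Phi^{(i)}$ to $\cA_i\oplus\cA_0$. So $E_{\Phi^{(i)}}$ is a quotient of $E'$.

Since $\phi_i$ has image $D\otimes V_0$, the cokernel of $\cB_i\to E'$ is the vector bundle $D\otimes f^*R$. The image $I$ of $\cB_i$ is thus a subbundle, and we have an exact sequence
\[
 0\longrightarrow I\otimes L_i^{-1}\longrightarrow E'\otimes L_i^{-1}
 \longrightarrow L_i^{-1}\otimes D\otimes f^*R\longrightarrow0.
\]
The first term is a quotient of $H^{\oplus\kappa b}$, so it is Griffiths positive. The last term is Griffiths positive by \eqref{eq:large}. By Lemma~\ref{lem:standard}(2) the middle term is Griffiths positive, and so is its quotient $E_{\Phi^{(i)}}\otimes L_i^{-1}$.
\end{proof}

\subsection{The ample locus}

\begin{lemma}\label{lem:ample}
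There is a nonempty Zariski-open set $\mathcal H^+\subset\mathcal H$ such that $E_\Phi$ has property \textup{(b)} for every $\Phi\in\mathcal H^+$.
\end{lemma}

\begin{proof}
Let $\mathcal H_0\subset\Hom(\cA_0,\cB)$ be the set of fibrewise injective maps $B$ such that $M\otimes\coker B$ is ample for every $M\in\Lambda$. It is Zariski open, by the openness of ampleness in proper families \cite[Theorem~1.2.17]{Lazarsfeld}. Consider
\[
 B=(f^*T',\ \varepsilon_1\circ f^*\Psi',\dots,\varepsilon_k\circ f^*\Psi').
\]
This map is fibrewise injective because $T'$ is, and its cokernel is a quotient of $D\otimes f^*S$. By \eqref{eq:large} it belongs to $\mathcal H_0$.

Let $\mathcal H^+$ consist of those $\Phi\in\mathcal H$ whose restriction to $\cA_0$ lies in $\mathcal H_0$. This is the intersection of two nonempty Zariski-open subsets of the vector space $\Hom(\cA,\cB)$, so it is nonempty. For $\Phi\in\mathcal H^+$, the bundle $M\otimes E_\Phi$ is a quotient of the ample bundle $M\otimes\coker(\Phi|_{\cA_0})$.
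\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Choose $t\ne0$ so small that $\Phi_t$ lies in the set $\mathcal U$ of Corollary~\ref{cor:open} and Proposition~\ref{prop:limits} applies. By Lemma~\ref{lem:standard}(1), properties (a) and (c) hold on an analytically open neighbourhood of $\Phi_t$. The set $\mathcal H^+$ of Lemma~\ref{lem:ample} is analytically dense, so it meets this neighbourhood. Any point of the intersection gives the required bundle.
\end{proof}

\section{Gluing along subvarieties}\label{sec:gluing}

Let $E$ be an ample vector bundle on $X$, put $F=E^*$, and fix a very ample line bundle $H$. We first construct negatively curved metrics on a single subvariety, allowing them to degenerate along a smaller one.

\begin{lemma}\label{lem:degenerate}
Let $Y\subset X$ be a subvariety of positive dimension and $W_0\subsetneq Y$ a closed algebraic subset. Suppose that $Y$ is a curve, or that $E\otimes L^{-1}$ is Griffiths positive for some line bundle $L$ which is pseudoeffective on $Y$. Then there are
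\begin{itemize}
\item a closed algebraic subset $W\subsetneq Y$ containing $W_0\cup\Sing Y$,
\item a smooth Hermitian metric $h'$ on $F$ over $X$,
\item a continuous function $u:Y\to[0,\infty)$ with zero set $W$, smooth on $Y\setminus W$,
\end{itemize}
such that $uh'$ is Griffiths negative over the manifold $Y\setminus W$.
\end{lemma}

\begin{proof}
Suppose first that $L$ is given. Fix smooth metrics on $L$ and $H$. There is a metric $h'$ on $F$ with $\Theta_{h'}+\Theta_L<0$, and by compactness
\[
 \Theta_{h'}+\Theta_L+\tfrac1m\Theta_H<0
\]
for some integer $m\ge1$. Choose a section of a power $H^a$ which vanishes on $W_0\cup\Sing Y$ but not on $Y$. The line bundle $L^m\otimes H$ is big on $Y$. By Kodaira's lemma \cite[Proposition~2.2.6]{Lazarsfeld}, $(L^m\otimes H)^l\otimes H^{-a}$ has a nonzero section on $Y$ for some $l\ge1$. Let $\sigma$ be the product of these two sections. Take $W=\{\sigma=0\}$ and $u=|\sigma|^{2/(ml)}$. On $Y\setminus W$ we have $-dd^c\log u=\Theta_L+\frac1m\Theta_H$, so $\Theta_{uh'}<0$.

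Now let $Y$ be a curve, with normalisation $\nu:C\to Y$. Let $W$ be a nonempty finite set containing $W_0\cup\Sing Y$. The bundle $\nu^*E$ is ample, hence Griffiths positive \cite{Umemura,CF}. So $\nu^*F$ has a metric $h_C$ with $\Theta_{h_C}\le-\omega$ for some positive $(1,1)$-form $\omega$. This metric need not descend to $Y$, and we modify it near $\nu^{-1}(W)$.

Fix a smooth metric $h_*$ on $F$, and a smooth function $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. In a coordinate $z$ centred at each point of $\nu^{-1}(W)$, put $\chi_r=\chi(-\log|z|/r)$. For large $r$, extend $\chi_r$ by zero to $C$ and set
\[
 h_r=(1-\chi_r)h_C+\chi_r\nu^*h_*.
\]
These metrics are uniformly comparable, and they equal $h_C$ outside the discs $|z|\le e^{-r}$. On the discs their curvature is bounded by a constant times $1+|\partial\chi_r|^2+|\partial\bar\partial\chi_r|$. The last two terms are supported in $e^{-2r}\le|z|\le e^{-r}$, where they are $O(r^{-2}|z|^{-2})$. Their integrals are therefore $O(1/r)$. For large $r$ it follows that there is a smooth form $\gamma\ge0$ on $C$ with
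\[
 \Theta_{h_r}\le\gamma-\omega,\qquad \int_C\gamma<\frac12\int_C\omega.
\]
Solve
\[
 dd^c\varphi=\gamma-\tfrac12\omega+a\sum_{p\in\nu^{-1}(W)}\delta_p,
\]
where $a>0$ is chosen so that the right side has total mass zero. Near each $p$ the function $\varphi-a\log|z|^2$ is smooth. Hence $u=e^\varphi$ descends to a continuous function on $Y$ with zero set $W$, and $\Theta_{uh_r}\le-\omega/2$ on $Y\setminus W$. Finally, $h_r$ agrees with $h_*$ outside a compact subset of $Y\setminus W$. A partition of unity therefore extends it to a smooth metric $h'$ over $X$.
\end{proof}

\begin{proposition}\label{prop:gluing}
Let $E$ be ample, and let $L_1,\dots,L_k$ be line bundles such that every $E\otimes L_i^{-1}$ is Griffiths positive. Let $\Sigma\subset X$ be a closed algebraic subset. Suppose that on each subvariety $Y\subset\Sigma$ with $\dim Y\ge2$, some $L_i$ is pseudoeffective. Then $E$ is Griffiths positive on a neighbourhood of $\Sigma$.
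\end{proposition}

\begin{proof}
We show by Noetherian induction on $\Sigma$ that $F$ has a smooth metric over $X$ which is Griffiths negative, in all directions, at each point of $\Sigma$. There is nothing to prove if $\Sigma$ is empty. By homogeneity it is enough to consider Levi forms along the unit sphere bundle of a fixed metric on $F$. We measure them with a fixed Hermitian metric on the total space.

Let $Y$ be an irreducible component of $\Sigma$, and let $\Sigma'$ be the union of the other components. If $Y$ is a point, put $W=\emptyset$. Otherwise take $W,h',u$ from Lemma~\ref{lem:degenerate}, with $W_0=Y\cap\Sigma'$. The set $\Sigma_0=W\cup\Sigma'$ is strictly contained in $\Sigma$. By induction there is a metric $h_0$ which is Griffiths negative at the points of $\Sigma_0$. Note that $Y^\circ=Y\setminus W$ is a closed submanifold of $X\setminus\Sigma_0$.

\smallskip
\noindent\emph{Tangent directions.} We construct a metric $h_1$, equal to $h_0$ near $\Sigma_0$, whose restriction to $Y^\circ$ is Griffiths negative. If $Y$ is a point, take $h_1=h_0$.

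Otherwise, choose an open neighbourhood $\Omega$ of $W$ in $X$ and $\delta>0$ such that $\Levi(G_{h_0})\ge\delta$ over $\Omega$. Let $C$ bound $|\Levi(G_{h'})|$ over $X$. For the rest of this step, all Levi forms are taken on $F|_{Y^\circ}$. The form $\Levi(uG_{h'})$ is positive definite, and $Y\setminus\Omega$ is compact. So there is $\lambda>0$ with
\begin{equation}\label{eq:lambda}
 \Levi(G_{h_0})+\lambda\Levi(uG_{h'})\ge\delta\qquad\text{over }Y\setminus\Omega.
\end{equation}
Choose $\epsilon>0$ with $\lambda C\epsilon<\delta$ and $u>2\epsilon$ on $Y\setminus\Omega$. Let $\theta$ be a smooth convex function on $\R$ which equals $0$ for $x\le\epsilon/2$ and $x-\epsilon$ for $x\ge2\epsilon$.

Fix $y\in Y^\circ$. The tangent line to $\theta$ at $u(y)$ has the form $x\mapsto\alpha x-\alpha'$, with $0\le\alpha\le1$ and $0\le\alpha'\le\epsilon$. The function $(\theta(u)-\alpha u+\alpha')G_{h'}$ is nonnegative and vanishes on $F_y$, so its Levi form is semipositive there. Over $y$ we obtain
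\[
 \Levi\bigl(G_{h_0}+\lambda\theta(u)G_{h'}\bigr)
 \ge\Levi(G_{h_0})+\lambda\alpha\Levi(uG_{h'})-\lambda C\epsilon
 \ge\delta-\lambda C\epsilon>0.
\]
For the second inequality, use the choice of $\Omega$ if $y\in\Omega$. If $y\notin\Omega$, then $\alpha=1$ and \eqref{eq:lambda} applies.

The function $\theta(u)$ has compact support in $Y^\circ$. Extend it to a smooth function $\widetilde\theta\ge0$ with compact support in $X\setminus\Sigma_0$. Then $h_1=h_0+\lambda\widetilde\theta h'$ has the required properties.

\smallskip
\noindent\emph{Normal directions.} Let $K$ be the set of points of $Y$ at which $h_1$ is not Griffiths negative in all directions of $X$. It is a compact subset of $Y^\circ$. Choose sections $f_1,\dots,f_p$ of a power of $H$ which generate the ideal of $Y$. Choose also a smooth function $\chi\ge0$, positive on $K$, with compact support in $X\setminus\Sigma_0$. Put $\eta=\chi\sum_a|f_a|^2$.

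Both $\eta$ and $d\eta$ vanish on $Y$. Over points of $Y$ we therefore have
\[
 \Levi(\eta G_{h_0})(\xi,w)=\chi\,G_{h_0}\sum_a|df_a(\xi)|^2\ge0.
\]
Over $K$, the kernel of this form is the tangent space of $F|_{Y^\circ}$, and $\Levi(G_{h_1})$ is positive definite on that space. By compactness, $h=h_1+\mu\eta h_0$ is Griffiths negative at the points of $K$ when $\mu$ is large. At the other points of $Y$ we have added a semipositive form to a positive-definite one. Near $\Sigma_0$ we have $h=h_0$. So $h$ is Griffiths negative at every point of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (ii) holds, apply Proposition~\ref{prop:gluing} with $\Sigma=X$ and the line bundles $L_i^s$.

Suppose that no $L_i$ is pseudoeffective on some subvariety $Y$ with $\dim Y\ge2$. Pseudoeffectivity is a closed condition, so for large $s$ no $L_i^s\otimes H^2$ is pseudoeffective on $Y$. Theorem~\ref{thm:construction}, applied to the $L_i^s$ with $\Lambda=\{\OO_X\}$, gives the counterexample.
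\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
Assume (i), and let $M\in\Lambda$ dominate $\Gamma$. Apply Proposition~\ref{prop:gluing} to the ample bundle $E\otimes M^s$ and the line bundles $(M\otimes M'^{-1})^s$, $M'\in\Gamma$. It shows that $E\otimes M^s$ is Griffiths positive, so $M\in\Gamma$.

Assume (ii). If $\Gamma=\Lambda$, a high power of $H$ will do. Otherwise, each $M\in\Lambda\setminus\Gamma$ fails to dominate $\Gamma$. For large $s$, Theorem~\ref{thm:construction} then gives bundles $E_M$ which are not Griffiths semipositive, such that $E_M\otimes(M'\otimes M^{-1})^s$ is ample for $M'\in\Lambda$ and Griffiths positive for $M'\in\Gamma$. Take
\[
 E=\bigoplus_{M\in\Lambda\setminus\Gamma}E_M\otimes M^{-s}.
\]
Its twists have the required ampleness and positivity. For $M\in\Lambda\setminus\Gamma$, the bundle $E\otimes M^s$ has $E_M$ as a quotient, so it is not Griffiths semipositive.
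\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (1), take $k=1$ and $L_1=H^{-1}$ in Theorem~\ref{thm:main}.

For (2), recall that the pseudoeffective cone is closed and contains no line. The unit sphere of $N^1(X)_\R$ is connected, so it is not covered by this cone and its negative. Hence there is a line bundle $L_0$ such that neither $L_0$ nor $L_0^{-1}$ is pseudoeffective. Apply Theorem~\ref{thm:main} to $L_0,L_0^{-1},L_0^2$, and put $L=L_0^s$. We obtain a bundle $E$ which is not Griffiths semipositive, while $E\otimes L^{-1}$, $E\otimes L$ and $E\otimes L^{-2}$ are Griffiths positive. So are
\[
 E^{\otimes2}=(E\otimes L)\otimes(E\otimes L^{-1}),\qquad
 E^{\otimes3}=(E\otimes L)^{\otimes2}\otimes(E\otimes L^{-2}),
\]
and therefore all $E^{\otimes m}$ with $m\ge2$.

For (3), let $H_i$ be the pull-back of $\OO(1)$ from the $i$th factor. In additive notation, put
\[
 D_i=\sum_{l\ne i}H_l,\qquad L_i=2^nD_i-H_i.
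\]
Since $L_i\cdot\prod_{l\ne i}H_l=-1$, no $L_i$ is pseudoeffective on $X$.

Let $Y$ be a subvariety of dimension $m$ with $1\le m<n$. For each set $J$ of $m$ indices, put $d_J=Y\cdot\prod_{l\in J}H_l$. Choose $I$ with $d_I$ maximal, so that $d_I>0$, and choose $i\notin I$. Then
\[
 2^nD_i^m\cdot Y\ge2^nm!\,d_I>m!\sum_{J\ni i}d_J=m\,D_i^{m-1}\cdot H_i\cdot Y.
\]
Siu's criterion \cite[Theorem~2.2.15]{Lazarsfeld} states that a difference $B-B'$ of nef classes on an $m$-dimensional projective variety is big when $B^m>m\,B^{m-1}\cdot B'$. Thus $L_i$ is big on $Y$.

For large $s$, apply Theorem~\ref{thm:construction} with $Y=X$, the line bundles $L_i^s\otimes A$, and $\Lambda=\{A^{-1}\}$. Write the resulting bundle as $E\otimes A$. It is not Griffiths semipositive, while $E$ is ample and every $E\otimes L_i^{-s}$ is Griffiths positive. Proposition~\ref{prop:gluing} now applies to every proper closed algebraic subset of $X$.
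\end{proof}

\section{An Open Question}\label{sec:question}

Proposition~\ref{prop:gluing} holds in every rank and needs no exponent $s$. The converse is less economical in two ways. It requires the margin $H^2$ of Theorem~\ref{thm:construction}, and we do not know whether one can always take $s=1$ in Theorems~\ref{thm:main} and~\ref{thm:patterns}. It also produces bundles whose rank is much larger than $\dim X$. The counterexamples of \cite{DX,OpenAI,LW} have rank equal to the dimension. In smaller rank, general position no longer keeps a cokernel locally free, and on projective space few bundles are known.

\begin{question}
Let $n\ge3$. Is every ample vector bundle of rank less than $n$ on $\PP^n$ Griffiths positive?
\end{question}

\end{document}
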